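# A short proof of the Futer–Shalen theorem on low-volume hyperbolic 3-orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futer and Shalen showed that if a closed, orientable hyperbolic 3-orbifold has volume less than $0.1491$, then its underlying manifold is a small Seifert fibered space, a connected sum of two manifolds with cyclic fundamental group, or a graph manifold of a very special kind. We give a short proof of this theorem and of its two companions, which concern link orbifolds and orbifolds without turnovers. The proof also raises the constant $0.1491$ to $v_{\rm oct}/12\approx 0.3053$.

As in the original argument, we cut the orbifold into books of $I$-bundles. We then work with the images of the fundamental groups of the pieces, which makes a structure theory of orbifold $I$-bundles unnecessary.

## 1. Introduction

Volume is a topological invariant of closed hyperbolic 3-manifolds, and small volume is expected to force simple topology. The extreme case is a theorem of Gabai, Meyerhoff, and Milley [GMM, Mil]: no orientable hyperbolic 3-manifold has less volume than the Weeks manifold, whose volume is $V_{\rm Weeks}=0.9427\ldots$.

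**1.1. Orbifolds of small volume.** Let $\Gamma$ be a cocompact discrete group of orientation-preserving isometries of $\mathbb H^3$. The orbifold $\mathcal M=\mathbb H^3/\Gamma$ has an *underlying space* $M$, which is a closed, orientable 3-manifold. Its singular set $\Sigma\subset M$ is a union of circles and trivalent graphs. The vertices of $\Sigma$ are called *nodes*, and a node is *dihedral* if its local group is. When there are no nodes, $\mathcal M$ is a *link orbifold*. A *turnover* is a sphere meeting $\Sigma$ transversely in three points. It is *essential* if it is $\pi_1$-injective as an orbifold and bounds no suborbifold covered by a ball.

The smallest orientable hyperbolic 3-orbifold has volume about $0.03905$, by work of Gehring, Marshall, and Martin [GM, MM]. Adams [Ad] showed that volumes first accumulate at $v_{\rm oct}/12$, where $v_{\rm oct}=3.6638\ldots$ is the volume of a regular ideal octahedron. Futer and Shalen [FS] recently found strong restrictions on $M$ in this range of volumes. We prove their results in the following form.

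**1.2. Theorem.** *Let $\mathcal M$ be a closed, orientable hyperbolic 3-orbifold with underlying space $M$. Assume that*

- (a) *$\operatorname{vol}\mathcal M<v_{\rm oct}/12\approx0.3053$, or*
- (b) *$\mathcal M$ is a link orbifold with no essential turnover, and $\operatorname{vol}\mathcal M<v_{\rm oct}/6\approx 0.6106$.*

*Then $M$ has one of the following descriptions.*

- (i) *It has a Seifert fibration over $\mathbb S^2$ with three or fewer singular fibers.*
- (ii) *It is $Y_1\# Y_2$, where $Y_1$ is a non-trivial lens space and $Y_2$ is a non-trivial lens space or $\mathbb S^2\times\mathbb S^1$.*
- (iii) *Some incompressible torus cuts it into two Seifert fibered spaces over a disk, each with exactly two singular fibers, or into one Seifert fibered space over an annulus with at most one singular fiber.*

*Unless (i) holds, all nodes of $\mathcal M$ are dihedral.*

This contains Theorems 1.2 and 1.4 of [FS]. In those theorems, case (a) carries the further assumption that $\operatorname{vol}\mathcal M<0.1491$ or that there is no essential turnover.

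Atkinson and Futer [AF] conjecture that the smallest hyperbolic link orbifold is a certain orbifold $\mathcal O_L$, with underlying space $\mathbb S^3$ and volume $V_{\rm Weeks}/6\approx0.1571$. The remaining main result of [FS], its Theorem 1.3, bears on this conjecture.

**1.3. Theorem.** *Let $\mathcal M$ be a closed, orientable hyperbolic link orbifold with $\operatorname{vol}\mathcal M\le V_{\rm Weeks}/6$. Then $M$ satisfies (i) or (iii) above, or else $M=\mathbb{RP}^3\# L(p,q)$, where $p>1$ is either equal to $2$ or prime to $6$.*

**1.4. Outline of the proofs.** If (i) fails, then $M$ contains an essential sphere or torus. We choose one, $S$, of least complexity. Unless $S$ is a turnover, the volume inequality of Agol, Storm, and Thurston shows that each component $N$ of its complement is a book of $I$-bundles (Section 6). The main task is to identify the manifold $N$. This occupies Sections 5–9 of [FS], and Sections 3–5 here. Three changes shorten the argument.

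First, we do not determine the underlying spaces of the pages and bindings. We need only the images of their fundamental groups in $\pi_1M$, and these can be read off in $\mathbb H^3$ (Lemma 3.2).

Second, we measure complexity by orbifold Euler characteristic, and we consider a smallest connected union of pages and bindings that carries $\pi_1N$. When $S$ is a sphere, a one-line count shows that this union is a single piece, so that $\pi_1N$ is finite cyclic (Theorem 4.1). This replaces the two-stage minimization and the theory of big pages in [FS, Section 8].

Third, a turnover matters only when it is the chosen sphere $S$. A single estimate (Lemma 7.3) then gives $\operatorname{vol}\mathcal M>0.32$. This bound is large enough to apply to the double covers used for Theorem 1.3, so Agol's classification of immersed pairs of pants is no longer needed.

**1.5. A bibliographical note.** The overall plan is due to Futer and Shalen, who build on Shalen's monograph [Sh]. Orbifold versions of the Agol–Storm–Thurston inequality also appear in [AMMRV]. We quote no result of [FS], but we take the following ideas from it:

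- capping off annuli to obtain simpler spheres (Lemma 3.4);
- counting non-separating tori twice, and cutting $N$ into solid tori (Section 5);
- the constants and the parity argument in Proposition 6.2;
- the degree argument of Lemma 7.1;
- the use of double and triple covers for Theorem 1.3.

Lemma 7.3 adapts the return path estimates of Kojima and Miyamoto [KM, Miy], which were carried over to orbifolds by Rafalski [Ra] and by Atkinson and Rafalski [AR].

## 2. Preliminaries

**2.1. Notational conventions.** We keep the notation $\mathcal M,\Gamma,M,\Sigma$ of §1.1. By Selberg's lemma, $\mathcal M=\widetilde M/G$ for a closed hyperbolic manifold $\widetilde M$ and a finite group $G$ of isometries. The preimage in $\widetilde M$ of a set $X\subset M$ is written $\widetilde X$. Surfaces in $M$ are compact, transverse to $\Sigma$, and disjoint from the nodes, and their boundaries miss $\Sigma$. Corners are rounded without comment. We use standard facts about 3-manifolds from [He, Ja] and about 3-orbifolds from [BMP].

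Choose $o\in\mathbb H^3$ over a nonsingular point. Projecting a path from $o$ to $\gamma o$ defines a homomorphism
$$\varphi\colon\Gamma\to\pi_1M$$
(compare Armstrong [Arm]). It kills every element $\gamma$ of finite order, since the path can run to a fixed point of $\gamma$ and return along its own $\gamma$-image.

Let $X\subset M$ be a connected surface or 3-dimensional submanifold containing the base point. We write $\Pi(X)$ for the image of $\pi_1X$ in $\pi_1M$. We write $\Gamma_X$ for the stabilizer of the component through $o$ of the preimage of $X$ in $\mathbb H^3$. Loops in $X$ can be pushed off $\Sigma$ and lifted, so
$$\varphi(\Gamma_X)=\Pi(X).\tag{2.1.1}$$
When comparing nested sets, we put the base point in the smallest one.

**2.2. Cutting.** Suppose that a closed, orientable, irreducible 3-manifold is cut along two-sided incompressible surfaces, and then along $\pi_1$-injective annuli. Each resulting component $X$ is irreducible and $\pi_1$-injective. If $\partial X$ consists of tori, the loop theorem shows that either $X$ is a solid torus or all of these tori are incompressible in the closed manifold.

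**2.3. Minimal spheres and tori.** For a surface $F\subset M$, put
$$x(F)=-\chi(F)+\sum_{z\in F\cap\Sigma}\Big(1-\frac1{\operatorname{ord}z}\Big)=-\frac{\chi(\widetilde F)}{|G|}.$$
This quantity is additive under gluing along circles. It is non-negative for annuli and tori. For a disk, it is negative exactly when the disk meets $\Sigma$ at most once.

If $M$ is reducible, a *minimal sphere* is one that minimizes $x$ among spheres bounding no ball in $M$. If $M$ is irreducible, a *minimal torus* is one that minimizes
$$\operatorname{comp}(T)=\begin{cases}x(T)&\text{if $T$ separates $M$,}\\ 2x(T)&\text{otherwise}\end{cases}$$
among incompressible tori in the manifold $M$. Since $|G|\,x$ is an integer, a minimal sphere or torus exists whenever $M$ is reducible or contains an incompressible torus.

Let $S$ be a minimal sphere or torus. Remove from $M$ an open product neighborhood of $S$ that meets $\Sigma$ in vertical arcs. A component $N$ of what remains is a *side* of $S$. Its boundary consists of one or two copies of $S$, and $\Pi(N)\cong\pi_1N$. If $S$ is a torus, then $x(\partial N)=\operatorname{comp}(S)$.

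**2.4. Lemma.** *If $S$ is a minimal sphere or torus, then $x(S)>0$ and $S$ is $\pi_1$-injective as an orbifold. In particular, $\widetilde S$ is incompressible in $\widetilde M$.*

*Proof.* Suppose that $D$ is an orbifold compressing disk. That is, $D\cap S=\partial D$ and $x(D)<0$, while every disk $E\subset S$ bounded by $\partial D$ has $x(E)\ge0$. Replacing such a disk $E$ by $D$ lowers $x(S)$. If $S$ is a sphere, there are two choices of $E$, and at least one of the resulting spheres bounds no ball. If $S$ is a torus, then $E$ exists by incompressibility, and the resulting torus is isotopic to $S$ by irreducibility. Both cases contradict minimality.

A hyperbolic orbifold is irreducible, and $S$ bounds no ball in $M$, so $x(S)\ge0$. As $S$ has no compressing disk, it is $\pi_1$-injective by the orbifold loop theorem [BMP, Corollary 3.20]. Finally $x(S)\neq0$, because $\widetilde M$ contains no incompressible torus. ∎

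## 3. Orbifold books of $I$-bundles

In this section $S$ is a minimal sphere or torus, and $N$ is a side of $S$. We define books of $I$-bundles by means of the manifold cover, and prove three lemmas that serve for both spheres and tori.

**3.1. Pages, bindings, and walls.** A *book structure* on $N$ is a compact, $G$-invariant submanifold $V\subset\widetilde N$ with these properties:

1. The frontier of $V$ consists of properly embedded $\pi_1$-injective annuli.
2. Each component of $V$ is an $I$-bundle over a surface of negative Euler characteristic, and meets $\partial\widetilde N$ in its $\partial I$-bundle.
3. Each component of the closure of $\widetilde N-V$ is a solid torus.

The images in $N$ of the annuli, the $I$-bundles, and the solid tori are called *walls*, *pages*, and *bindings*, respectively. A *piece* is a page or a binding. A *face* of a piece $P$ is a component of $P\cap\partial N$.

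Since $G$ preserves $V$, the stabilizer of a frontier annulus preserves its two sides, and hence its orientation. A wall is therefore a properly embedded orientable surface with $x=0$. It is an annulus missing $\Sigma$, or a disk with two cone points of order $2$. It has a page on one side and a binding on the other. Its boundary curves have infinite order in $\Gamma$, so:

**3.1.1.** *Any disk bounded by a boundary curve of a wall has $x\ge0$.*

The faces of a page have $x>0$. The faces of a binding are covered by $\pi_1$-injective annuli, and have $x=0$.

**3.2. Lemma.** *Let $H$ be a face of a piece $P$.*

1. *If $P$ is a page, it has at most two faces, and $\Pi(H)$ has index at most $2$ in $\Pi(P)$. If it has two faces, then $\Pi(H)=\Pi(P)$.*
2. *If $P$ is a binding, then $\Pi(P)$ is cyclic, and $\Pi(H)$ has finite index in it.*
3. *Every node in $P$ is dihedral.*

*Proof.* Let $P$ be a page. The components of $V$ are $\pi_1$-injective in $\widetilde M$, so a component of the preimage of $P$ in $\mathbb H^3$ has the form $U\times I$ with $U$ simply connected. The group $\Gamma_P$ permutes $U\times\{0\}$ and $U\times\{1\}$. The faces of $P$ correspond to the orbits, and $\Gamma_H$ is the stabilizer of one of these two surfaces. Thus $[\Gamma_P:\Gamma_H]$ equals $2$ if there is one face, and $1$ if there are two. Now (1) follows from (2.1.1).

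Let $P$ be a binding. Then $\Gamma_P$ is virtually infinite cyclic, so its infinite subgroup $\Gamma_H$ has finite index. As $\Gamma$ has no parabolics, $\Gamma_P$ preserves a geodesic. If it preserves the direction of this geodesic, then its quotient by a finite group of rotations is cyclic. Otherwise it is generated by the elements that reverse the geodesic, all of which have order $2$. Since $\varphi$ kills torsion, (2) follows.

In both cases, $\Gamma_P$ has a subgroup of index at most $2$ whose finite subgroups are cyclic. For a page, take $\Gamma_H$, the fundamental group of an orientable hyperbolic 2-orbifold. For a binding, take the subgroup that preserves the direction of the geodesic. Hence $\Gamma_P$ contains no copy of $A_4$, $S_4$, or $A_5$. This proves (3). ∎

**3.3. Large and small walls.** Let $C$ be a boundary curve of a wall. When $S$ is a torus, we call $C$ *large* if it bounds no disk in $\partial N$. When $S$ is a sphere, we call $C$ *large* if both disks that it bounds in $\partial N$ have $x=x(S)/2$. A wall is *large* if it is an annulus with two large boundary curves. All other walls are *small*.

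**3.4. Lemma.** *A small wall $A$ separates $N$ into two connected submanifolds, at least one of which has trivial image in $\pi_1M$.*

*Proof.* We choose a disk $D_i\subset\partial N$ bounded by each of the one or two components of $\partial A$.

If $S$ is a torus, the boundary curves of a small wall are null-homotopic in $M$. They bound disks in $\partial N$ by incompressibility, and two such disks are disjoint or nested.

If $S$ is a sphere, choose each $D_i$ so that $x(D_i)\le x(S)/2$. Since $A$ is small and $x(S)>0$, we have
$$\textstyle\sum_i x(D_i)<x(S).$$
Again two such disks are disjoint or nested. Otherwise they would cover a component of $\partial N$ and overlap in an annulus, contrary to this inequality.

Push the interiors of the $D_i$ out of $N$, into the product neighborhood of $S$. If they are nested, push the outer disk farther. Together with $A$ they now form an embedded sphere $R$, with $R\cap N=A$ and $x(R)=\sum x(D_i)$. This sphere bounds a ball in $M$, by irreducibility in the torus case and by minimality in the sphere case. The intersection of the ball with $N$ has frontier $A$ in $N$, and has trivial image in $\pi_1M$. It and its complement in $N$ are connected, because $N$ and $A$ are. ∎

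A *core* of $N$ is a connected union $Y$ of pieces with $\Pi(Y)=\Pi(N)$, minimal under inclusion among such unions. Cores exist, since there are finitely many pieces. A wall is *interior* to $Y$ if both adjacent pieces lie in $Y$.

**3.5. Lemma.** *If an interior wall separates a core $Y$ into $Y'$ and $Y''$, then $\Pi(Y')$ and $\Pi(Y'')$ are non-trivial. In particular, every interior wall of a core is large.*

*Proof.* By van Kampen's theorem, $\Pi(Y')$ and $\Pi(Y'')$ generate $\Pi(Y)$. If one were trivial, $Y$ would not be minimal. The second assertion now follows from Lemma 3.4. ∎

## 4. Essential spheres

This section treats the case in which $M$ is reducible.

**4.1. Theorem.** *If a side $N$ of a minimal sphere $S$ has a book structure, then $\pi_1N$ is finite cyclic.*

*Proof.* Let $H$ be a face of a page, and let $D_1,\dots,D_k$ be its complementary disks in the sphere containing it. Then
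$$x(S)=x(H)+x(D_1)+\dots+x(D_k).$$
Here $x(H)>0$, and $x(D_j)\geq0$ by 3.1.1. So at most one $x(D_j)$ equals $x(S)/2$. That is:

**4.1.1.** *A face of a page has at most one large boundary curve.*

Let $Y$ be a core, and suppose that it has an interior wall $A$. Let $P$ be the page adjacent to $A$. Since $A$ is large, 4.1.1 shows that its boundary curves lie in two different faces of $P$. These are all the faces of $P$, so by 4.1.1 again, $P$ has no other large wall. Hence $P$ meets the rest of $Y$ only along $A$. But every face $H$ lies in a sphere, so $\Pi(H)=1$. Lemma 3.2(1) then gives $\Pi(P)=1$, contradicting Lemma 3.5.

Thus $Y$ is a single piece. By Lemma 3.2, the group $\pi_1N\cong\Pi(Y)$ is finite cyclic. ∎

**4.2. Corollary.** *If every side of a minimal sphere $S$ has a book structure, then $M$ is $\mathbb S^2\times\mathbb S^1$ or satisfies (ii) of Theorem 1.2.*

*Proof.* By geometrization [BBBMP], capping off a side with balls gives a lens space, possibly $\mathbb S^3$. If $S$ separates, then $M$ is the sum of two such spaces, and neither is $\mathbb S^3$ because $S$ bounds no ball. Otherwise $M$ is the sum of one such space with $\mathbb S^2\times\mathbb S^1$. ∎

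## 5. Essential tori

In this section $M$ is irreducible. We first describe a single side of a minimal torus, and then assemble $M$. We say that an orientable Seifert fibered space has

- *type D* if it fibers over a disk with exactly two singular fibers;
- *type A* if it fibers over an annulus with at most one singular fiber;
- *type M* if it fibers over a Möbius band with exactly one singular fiber.

The orientable circle bundle over a Möbius band is the twisted $I$-bundle over the Klein bottle, and its other Seifert fibration shows that it has type D.

**5.1. Proposition.** *If a side $N$ of a minimal torus $T$ has a book structure, then $N$ has type D, A, or M. In the last case, the fibration can be chosen so that some vertical minimal torus cuts $N$ into a circle bundle over a Möbius band and a space of type A with one singular fiber.*

*Proof.* Suppose first that there is no large wall. By Lemma 3.5, a core is a single piece. Since $\pi_1N$ contains $\mathbb Z^2$, Lemma 3.2 shows that this piece is a page, and that the fundamental group of a boundary torus has index at most $2$ in $\pi_1N$. A compact, orientable, irreducible manifold with such an incompressible boundary torus is an $I$-bundle over the torus or the Klein bottle [He, Theorem 10.5]. So $N$ has type A or D.

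Now let $A$ be a large wall, and let $P$ be the adjacent page. Large walls are $\pi_1$-injective in $M$. By Lemma 3.4, each small wall of $P$ cuts off a submanifold with trivial image in $\pi_1M$. That submanifold contains no large wall, so it does not contain $P$. Let $Z$ be the union of $P$ with all these submanifolds, and let $W$ be the closure of $N-Z$.

Then $\Pi(Z)=\Pi(P)$, and $Z\cap W$ is the union of the large walls of $P$. The boundary curves of these walls are essential in $\partial N$, so $\partial Z$ and $\partial W$ consist of tori. Thus §2.2 applies to $Z$ and to each component of $W$.

**5.1.1.** *Every component $X$ of $W$ is a solid torus.*

Walls have $x=0$, all faces have $x\ge0$, and the faces of $P$ have $x>0$. Therefore $x(\partial X)<x(\partial N)=\operatorname{comp}(T)$. If $\partial X$ is a single torus, it separates $M$, so its complexity is less than $\operatorname{comp}(T)$. If $\partial X$ has several components, then one of them has $x<\operatorname{comp}(T)/2$, so again its complexity is less than $\operatorname{comp}(T)$. By minimality, this torus is compressible in $M$, and 5.1.1 follows from §2.2.

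**5.1.2.** *The manifold $Z$ is a solid torus. Either $Z\cap W=A$, or $Z\cap W$ consists of two annuli and $Z$ is a product region between them.*

Let $C$ be a component of $\partial A$, and let $H$ be the face of $P$ containing it. Then $H$ lies in the annulus obtained by cutting a torus along $C$, so $\Pi(H)=\langle C\rangle$. By Lemma 3.2, this subgroup has index at most $2$ in $\Pi(P)\cong\pi_1Z$. Hence $\pi_1Z$ contains no $\mathbb Z^2$, and $Z$ is a solid torus by §2.2.

A connected subsurface of a torus has at most two essential boundary curves. So $P$ has at most two large walls, and if it has two, then it has two faces. In that case $\pi_1Z=\langle C\rangle$ by Lemma 3.2, so both walls are longitudinal annuli in $\partial Z$. This proves 5.1.2.

By the two claims, cutting $N$ along $A$ leaves one or two solid tori. Since $A$ is $\pi_1$-injective, its fibration by circles extends over each of them with at most one singular fiber. The base of the resulting fibration of $N$ is made from one or two disks by identifying two boundary arcs.

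With two disks, the base is a disk, and $N$ has type D because it is not a solid torus. With one disk, the base is an annulus or a Möbius band, with at most one singular fiber. In every case $N$ has type D, A, or M.

Finally, suppose that this fibration has type M. The boundary of $N$ is a single torus, which $\partial A$ divides into two annuli. One of them, $E$, has $x(E)\le\operatorname{comp}(T)/2$. The union $A\cup E$ lies over a one-sided curve in the base, so it is a Klein bottle. Push it slightly into $N$, and let $T'$ be the boundary of a thin regular neighborhood of it. After an isotopy of the fibration, $T'$ is vertical and cuts $N$ as stated. It is incompressible in both parts, and hence in $M$. It separates $M$, and
$$\operatorname{comp}(T')=2x(E)\le\operatorname{comp}(T).$$
So $T'$ is minimal. ∎

**5.2. Corollary.** *Suppose that $M$ has a minimal torus, and that every side of every minimal torus has a book structure. Then $M$ satisfies (iii) of Theorem 1.2.*

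*Proof.* Let $T$ be minimal. If each side has type D or A, then counting boundary components gives (iii). Otherwise, some side has the form $N=K\cup_{T'}J$. Here $T'$ is minimal, $K$ is a circle bundle over a Möbius band, and $J$ has type A with one singular fiber.

We recall two facts about a compact, orientable Seifert fibered space with non-empty boundary [Ja, Chapter VI]. Every incompressible torus in it is isotopic to a vertical one. Its fibration is unique up to isotopy, unless it is a solid torus or an $I$-bundle over the torus or Klein bottle.

Apply Proposition 5.1 to the other side of $T'$, namely the closure $N'$ of $M-K$. It has connected boundary. It contains the incompressible torus $\partial N$, which is not boundary-parallel because $J$ is not a product. A space of type D contains no such torus, so $N'$ has type M.

We may take $\partial N$ to be vertical in $N'$. The fibrations of $N$ and $N'$ then both restrict to $J$, where by uniqueness we may take them to agree. Hence $M=K\cup N'$ fibers over the Klein bottle with one singular fiber. The torus over a two-sided non-separating curve in the base is incompressible, and cuts $M$ into a space of type A. ∎

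**5.3. Remark.** At the end of the proof of [FS, Proposition 9.6], two annuli on one solid torus are glued together, and the resulting base is taken to be an annulus. Such a gluing can also produce a Möbius band. Corollary 5.2 shows that this possibility does not affect the main theorems.

## 6. Characteristic submanifolds

This section obtains book structures from the volume hypothesis. The results quoted here concern manifolds only.

**6.1. The volume inequality.** Let $S$ be a minimal sphere or torus, and let $Q\subset\widetilde M$ be the preimage of the union of its sides. By Lemma 2.4, the components of $Q$ are irreducible and have incompressible boundary. They therefore have characteristic submanifolds [JS, Jo]. These are unions of $I$-bundles and solid tori, with frontiers made of $\pi_1$-injective annuli.

Meeks and Scott [MS, Theorem 8.6] proved that the characteristic submanifold of such a manifold can be isotoped to be invariant under a given finite group of diffeomorphisms. So we may take the characteristic submanifold of $Q$ to be $G$-invariant. Let $V$ be the union of its components of negative Euler characteristic, and let $B$ be the closure of $Q-V$. Then $V$ has properties 1 and 2 of §3.1. The description of the walls as annuli and disks did not use property 3, so it applies here.

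Agol, Storm, and Thurston [AST, Theorem 9.1] proved that $\operatorname{vol}\widetilde M\ge-v_{\rm oct}\,\chi(\operatorname{guts}Q)$. The guts are the components of the complement of the characteristic submanifold that are not solid tori. Since $B$ is made of the guts and some solid tori, glued along annuli, we obtain
$$\operatorname{vol}\widetilde M\ge-v_{\rm oct}\,\chi(B).\tag{6.1.1}$$

**6.2. Proposition.** *Assume that $\operatorname{vol}\mathcal M<v_{\rm oct}/12$, or that $\mathcal M$ is a link orbifold with $\operatorname{vol}\mathcal M<v_{\rm oct}/6$. If a minimal sphere or torus $S$ is not a turnover, then every side of $S$ has a book structure.*

*Proof.* Let $F\subset M$ be the image of $B\cap\partial Q$. The boundary of $B$ consists of $\widetilde F$ and annuli, so $\chi(B)=\chi(\widetilde F)/2$. Dividing (6.1.1) by $|G|$ gives
$$\operatorname{vol}\mathcal M\ge\tfrac12v_{\rm oct}\,x(F).$$
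Thus $x(F)<1/6$ under the first hypothesis, and $x(F)<1/3$ under the second.

No component of $\widetilde F$ is a disk or a sphere, so each component $H$ of $F$ satisfies $0\le x(H)<1/3$. If $H$ is closed, then it is a copy of $S$, so it has $x(H)>0$ and is not a turnover. The formula for $x$ leaves only two possibilities:

- $H$ is an annulus without cone points, or a disk with cone points $(2,2)$. Then $x(H)=0$.
- $H$ is a disk with cone points $(2,p)$, or a sphere with cone points $(2,2,2,p)$, where $3\le p\le5$. Then $x(H)=\frac12-\frac1p\ge\frac16$.

Under the first hypothesis, no component is of the second kind.

Under the second hypothesis, at most one is. If there were one, then the boundary of $B/G$, which consists of $F$ and the walls, would contain exactly one point of order greater than $2$. But in a link orbifold, the points of order greater than $2$ form a closed 1-manifold, which meets this boundary in an even number of points.

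So under either hypothesis, $\widetilde F$ consists of annuli and $\partial B$ consists of tori. As $\widetilde M$ contains no incompressible torus, §2.2 shows that every component of $B$ is a solid torus. ∎

## 7. Proofs of the main results

It remains to find a minimal sphere or torus, and to rule out the possibility that it is a turnover. These steps are Lemmas 7.1 and 7.3. The two theorems follow.

**7.1. Lemma.** *If $\operatorname{vol}\mathcal M<V_{\rm Weeks}$, then either $M$ satisfies (i) of Theorem 1.2, or $M$ has a minimal sphere or torus.*

*Proof.* The map $\widetilde M\to M$ has degree $|G|$. If $M$ had a hyperbolic structure, Gromov's degree inequality [Th, Chapter 6] would give it volume at most $\operatorname{vol}\widetilde M/|G|<V_{\rm Weeks}$. This contradicts [GMM, Mil].

If $M$ has no minimal sphere or torus, then it is irreducible and contains no incompressible torus. Being non-hyperbolic, it is Seifert fibered by geometrization. An irreducible Seifert fibered space with no incompressible torus satisfies (i); see [Mar, Section 10.4]. ∎

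**7.2. Manifolds with geodesic boundary.** For $0<\theta<\pi/3$, the regular truncated tetrahedron with dihedral angle $\theta$ has edge length $\ell(\theta)$ and volume $v(\theta)$, where
$$\cosh\ell(\theta)=\frac{\cos\theta}{2\cos\theta-1},\qquad v(\theta)=v_{\rm oct}-3\int_0^\theta\ell(t)\,dt.$$
The function $\ell$ increases from $0$ to $\infty$, and $v$ decreases.

Let $Q$ be a compact hyperbolic 3-manifold with totally geodesic boundary. A *return path* is a geodesic arc perpendicular to $\partial Q$ at both ends. Miyamoto [Miy, Section 4] proved that if all return paths have length at least $\ell(\theta)$, then
$$\operatorname{vol}Q\ge\frac{v(\theta)}{4(\pi-3\theta)}\operatorname{area}\partial Q.\tag{7.2.1}$$
The edge length here is the full length of the return path, and equality holds for the manifolds of [KM, Miy] that are glued from regular truncated tetrahedra. The formula in [AR, Theorem 3.4], from which the constant $0.1491$ was obtained, uses half that length and is weaker.

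We also use Böröczky's circle packing bound [Bö], in the following form. Suppose that the points of a subset of $\mathbb H^2$ are at mutual distance at least $d$. Let $\alpha$ be the angle of the equilateral triangle of side $d$, so that $\cosh d=\cos\alpha/(1-\cos\alpha)$. Then every Voronoi cell of the set has area at least
$$2\pi\Big(\frac{\pi}{3\alpha}-1\Big).\tag{7.2.2}$$

**7.3. Lemma.** *If a minimal sphere $S$ is a turnover, then $\operatorname{vol}\mathcal M\ge v(2\pi/7)/6>0.32$.*

*Proof.* Let $p\le q\le r$ be the orders of the cone points. By Lemma 2.4, the number $x=x(S)=1-\frac1p-\frac1q-\frac1r$ is positive.

An embedded hyperbolic turnover is isotopic either to a totally geodesic one, or to the boundary of a regular neighborhood of a one-sided totally geodesic 2-orbifold. (See [Mas, IX.C], [AS, Theorem 2.1], and the discussion in [AR, Section 2].) In the second case, the neighborhood has underlying space
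$$(\mathbb S^2\times[-1,1])\big/\,(z,t)\sim(\tau z,-t)$$
for an orientation-reversing involution $\tau$ of the turnover. This involution fixes one of the three cone points, so it is a reflection, and the neighborhood is a ball. Since $S$ bounds no ball, we may assume that $S$ is totally geodesic.

Let $Q$ be the result of cutting $\widetilde M$ along $\widetilde S$, and write the length of its shortest return path as $l=\ell(\alpha)$. This path lifts to the common perpendicular of two planes $U,U'\subset\mathbb H^3$ lying over $S$. Let $z$ be its endpoint on $U$. Let $\Delta$ be the stabilizer of $U$, a triangle group that preserves both sides of $U$.

Suppose that $\gamma\in\Delta$ moves $z$. The planes $U$, $U'$, $\gamma U'$ are then distinct and bound a common region, so their common perpendiculars are alternate sides of a right-angled hexagon. These sides have lengths $l$, $l$, and some $l'\ge l$. Hence
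$$\cosh d(z,\gamma z)=\frac{\cosh^2l+\cosh l'}{\sinh^2l}\ \ge\ \frac{\cosh l}{\cosh l-1}=\frac{\cos\alpha}{1-\cos\alpha}.$$
The stabilizer of $z$ in $\Delta$ has order at most $r$, so the Voronoi cells of the orbit $\Delta z\subset U$ have area at most $2\pi rx$. By (7.2.2),
$$\alpha\ge\theta,\qquad\text{where}\quad\theta=\frac{\pi}{3(1+rx)}.$$

This estimate used only one copy of $S$, but both copies contribute to $\operatorname{area}\partial Q=4\pi x|G|$. Applying (7.2.1) to each component of $Q$ and dividing by $|G|$, we find
$$\operatorname{vol}\mathcal M\ge\frac{\pi x\,v(\theta)}{\pi-3\theta}=\Big(1-\frac1p-\frac1q\Big)v(\theta)\ge\frac{v(\theta)}6.$$
The triple $(p,q,r)$ is termwise at least $(2,3,7)$, $(2,4,5)$, or $(3,3,4)$. So $rx=r(1-\frac1p-\frac1q)-1\ge\frac16$, and $\theta\le2\pi/7$. This proves the first inequality of the lemma.

For the second, put $u=\tan(t/2)$. Then $\ell(t)=2\operatorname{artanh}\big(u/\sqrt{1-2u^2}\big)$ is a composition of increasing convex functions, so it is convex. We have $\ell(\pi/7)<0.493$ and $\ell(2\pi/7)<1.578$. The trapezoid rule overestimates the integral of a convex function, and so
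$$v(2\pi/7)>3.663-\tfrac{3\pi}7\,(0.493+0.789)>1.93>6\cdot0.32.\qquad∎$$

*Proof of Theorem 1.2.* Assume that (i) fails. In particular, $M$ is not $\mathbb S^2\times\mathbb S^1$. Since $v_{\rm oct}/6<V_{\rm Weeks}$, Lemma 7.1 gives a minimal sphere or torus.

No minimal sphere is a turnover. In case (a) this follows from Lemma 7.3, because $v_{\rm oct}/12<0.32$. In case (b) it follows from Lemma 2.4, by which such a turnover would be essential.

By Proposition 6.2, every side of every minimal sphere or torus has a book structure. If $M$ is reducible, Corollary 4.2 gives (ii). If $M$ is irreducible, Corollary 5.2 gives (iii). Every node lies in a piece of some side, and so is dihedral by Lemma 3.2(3). ∎

**7.4. Link orbifolds.** The last ingredient is a theorem of Atkinson and Futer [AF, Theorem 1.5]: if a hyperbolic link orbifold has volume at most $V_{\rm Weeks}/6$ and $H_1(M;\mathbb Z/6)=0$, then it is $\mathcal O_L$. In particular, its underlying space is $\mathbb S^3$.

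*Proof of Theorem 1.3.* By Theorem 1.2(a), we may assume that $M=Y_1\#Y_2$ as in (ii). We claim:

**7.4.1.** *Let $M'\to M$ be a connected covering. Suppose that it has degree $2$, or that it has degree $3$ and $M'$ is a connected sum of lens spaces. Then $M'$ has at most two prime summands.*

Pulling back the orbifold structure makes $M'$ the underlying space of a hyperbolic link orbifold $\mathcal M'$, of volume at most $V_{\rm Weeks}/2<v_{\rm oct}/6$. We may assume that $M'$ is reducible. Let $S'$ be a minimal sphere in it.

In degree $2$, we have $\operatorname{vol}\mathcal M'\le V_{\rm Weeks}/3<0.32$, so $S'$ is not a turnover by Lemma 7.3. In degree $3$, the sphere $S'$ separates $M'$. It then meets the singular link in an even number of points, so again it is not a turnover. Proposition 6.2 and Corollary 4.2 now give 7.4.1.

Write $\pi_1Y_i=\mathbb Z/p_i$, where $p_i\ne1$ and $p_i=0$ stands for $\mathbb S^2\times\mathbb S^1$. If $d$ divides $p_i$, then $M$ has a $d$-fold cover that is the sum of a $d$-fold cover of $Y_i$ with $d$ copies of the other summand.

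If $p_i$ were even and different from $2$, then taking $d=2$ would give three prime summands, contrary to 7.4.1. So each $p_i$ is $2$ or odd, and in particular both $Y_i$ are lens spaces. Taking $d=3$, we see from 7.4.1 that neither $p_i$ is divisible by $3$. Thus each $p_i$ is equal to $2$ or prime to $6$.

If both were prime to $6$, then $H_1(M;\mathbb Z/6)$ would vanish, and §7.4 would give $M=\mathbb S^3$, a contradiction. So one summand is $\mathbb{RP}^3$, and the other is $L(p,q)$ with $p$ equal to $2$ or prime to $6$. ∎
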